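# Counting Immersed Disks from the Direct Splits of a Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane curve is *self-overlapping* if it bounds an immersed disk. Evans and Wenk proved that a curve with Whitney index 1 and a positive outer basepoint is self-overlapping if none of its direct splits is. Our first contribution replaces this sufficient condition by an exact count. A recursion over the direct splits gives the number of immersed disks bounded by any generic curve, in the plane or on the sphere, with no assumption on the basepoint. Our second contribution shows that the disk of Evans and Wenk is unique, and that for existence their hypothesis is needed only at positive crossings. Our third contribution determines the number of wraps that turn a curve into an interior boundary. This number is at most the number of negative crossings and at most the number of clockwise Seifert circles, and both bounds are attained.

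## 1 Introduction

A closed plane curve $\gamma$ is **self-overlapping** if it extends to an orientation-preserving immersion $\mathbb D^2\to\mathbb R^2$. Such an extension need not be unique, and we write $N(\gamma)$ for the number of extensions up to reparametrization of the disk. Every crossing $v$ determines a closed subcurve $\gamma_v$, the **direct split**, which follows $\gamma$ from the first visit of $v$ to the second. We show how the disks bounded by these subcurves determine $N(\gamma)$.

### 1.1 Related work

**Self-Overlapping Curves.** Titus [13] gave the first decision procedure. Blank [1] classified the extensions by groupings of a word that is read from a system of rays. Marx [9] adapted this method to branched extensions, and Francis [6] and Frisch [7] adapted it to the sphere. Other algorithms are due to Shor and Van Wyk [11] and to Graver and Cargo [8]. These methods decide and count by searching over auxiliary cuts, pairings or coverings. For curves without linked crossings there is an explicit criterion of Titus, and Francis proved that the extension is then unique; see [10].

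**Direct Splits and Wraps.** Fasy, Karakoç and Wenk [5] related minimum homotopy area to decompositions into self-overlapping subcurves. Chang et al. [3] compute an optimal decomposition in polynomial time. The work closest to ours is that of Evans and Wenk [4]. They call a curve **irreducible** if no direct split is self-overlapping, and they prove two theorems for curves with a positive outer basepoint:

* An irreducible curve of Whitney index 1 is self-overlapping.
* A curve with $\ell$ negative crossings becomes an interior boundary after $\ell+1$ wraps.

Irreducibility is not necessary in the first theorem, and they show that the theorem fails without the basepoint assumption. We know of no later improvement of either result.

### 1.2 New Results

Our main result (Theorem 5 and Corollary 6) associates a polynomial $g_\gamma$ to every curve, by a recursion that uses only the order and the signs of the crossings. Its coefficients count **teardrops**, which are disks in the sphere that are bounded by $\gamma$ and immersed except possibly at the basepoint. One coefficient counts the immersed disks. This gives a necessary and sufficient condition for self-overlapping, valid for every basepoint.

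For Whitney index 1 and a positive outer basepoint, the result reads (Theorem 7)

$$N(\gamma)=\sum_A\ \prod_{v\in A}\bigl(-\operatorname{sgn}(v)\,\tau(\gamma_v)\bigr).$$

Here $A$ ranges over the sets of pairwise separate crossings, and $\tau$ counts the teardrops that lie in the plane. For an irreducible curve only $A=\emptyset$ contributes, so $N(\gamma)=1$ (Corollary 10).

We then determine the exact number of wraps, and lower the bound $\ell+1$ to $\min(\ell,s_-)$, where $s_-$ counts the clockwise Seifert circles (Theorem 11). Finally, we show that the first theorem of Evans and Wenk holds with no condition at the negative crossings (Theorem 13).

The proofs move a branch point by cutting and regluing. This surgery is standard for branched projective structures [2]. We apply it to a boundary branch point of infinite order that travels along the curve. Recovering a polynomial by truncation is the device behind Kazhdan–Lusztig polynomials and Stanley's $g$- and $h$-polynomials [12], whose notation we borrow.

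## 2 Preliminaries

### 2.1 Curves, Signs and Direct Splits

A **curve** is closed, oriented and piecewise smooth. It has finitely many self-intersections, all of them transverse double points, called **crossings**. Its basepoint $p$ is not a crossing. Curves lie in $S^2=\mathbb R^2\cup\{\infty\}$, and we always place $\infty$ off the curve. Corners are rounded when we speak of immersions or of the Whitney index $\operatorname{whit}(\gamma)$. The basepoint is **positive outer** if the face on its right contains $\infty$.

A crossing $v$ is visited at times $t_v<t_v^*$. We set $\operatorname{sgn}(v)=1$ if the second strand crosses the first from left to right, and $\operatorname{sgn}(v)=-1$ otherwise. The direct split $\gamma_v=\gamma|_{[t_v,t_v^*]}$ has basepoint $v$. Deleting it leaves the curve $\gamma\setminus\gamma_v$ with basepoint $p$. Crossings of these two curves keep their signs, and a direct split of $\gamma_v$ is a direct split of $\gamma$.

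Two crossings are **separate** if their intervals $[t_v,t_v^*]$ are disjoint. Let $\mathcal S(\gamma)$ be the family of sets of pairwise separate crossings, including the empty set. Define

$$\lambda(\gamma)=-\sum_v\operatorname{sgn}(v),\qquad \mu(v)=\frac{1-\operatorname{sgn}(v)}2-\sum_{u:\ t_v<t_u^*<t_v^*}\operatorname{sgn}(u).$$

Both sums run over crossings of $\gamma$, so $\mu(v)$ depends on the ambient curve.

Let $\rho(\gamma)$ be the winding number of the face on the right of $p$. Whitney's formula [14] states that

$$\operatorname{whit}(\gamma)=1+2\rho(\gamma)-\lambda(\gamma).\tag{1}$$

It is usually stated for outer basepoints. The general case follows because moving $p$ forward past a crossing $v$ adds $\operatorname{sgn}(v)$ to $\rho$ and $2\operatorname{sgn}(v)$ to $\lambda$.

### 2.2 Tiled Surfaces

Choose a triangulation $K$ of $S^2$ in which $\gamma$ is an edge path $\gamma(0),\dots,\gamma(L)=\gamma(0)$ and $\infty$ lies inside a triangle. We call the vertices of $K$ **nodes**. After subdividing, no edge of $\gamma$ joins two crossings, or a crossing and the basepoint.

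A **tiled surface** consists of countably many copies of triangles of $K$, with some sides glued in pairs. Two glued sides must lie over the same edge of $K$, with their triangles on opposite sides of that edge. Unglued sides are **free**, and they are oriented with their triangle on the left. Vertices are identified only as the gluings require. We count tiled surfaces up to isomorphism over $S^2$.

The triangles at a vertex form a cycle or a chain.

* A cycle gives an **interior vertex**. It is **unbranched** if the cycle makes exactly one full turn.
* A finite chain gives a **boundary vertex**. The chain runs clockwise from an incoming free side to an outgoing one. Its number of full turns is the **order** of the vertex, and the vertex is **branched** if its order is positive.

Infinite chains will appear in Section 3.

A **polygon** for $\gamma$ is a finite tiled surface that is a closed disk, has boundary lying once over $\gamma$, and has only unbranched interior vertices. It is **planar** if it does not cover $\infty$. A **teardrop** is a polygon in which only the boundary vertex over $p$ may be branched. Let $\mathcal D(\gamma)$ be the set of teardrops. For $D\in\mathcal D(\gamma)$, let $j(D)$ be the order at $p$, and let $m(D)$ be the number of interior vertices over $p$.

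A polygon is an unbranched covering over each face of $\gamma$, so these notions do not depend on $K$. Teardrops of order 0 are exactly the immersed disks in $S^2$ bounded by $\gamma$. Indeed, an immersion pulls $K$ back to such a teardrop, and such a teardrop projects locally injectively.

For $z\notin\gamma$, let $d_z(D)$ be the number of points of $D$ over $z$. This **multiplicity** increases by one when $z$ crosses $\gamma$ from right to left. It equals $j+m$ on the right of $p$ and $j+m+1$ on the left.

**Lemma 1 (Order of a Teardrop).** *Every $D\in\mathcal D(\gamma)$ satisfies $j(D)+2m(D)=\lambda(\gamma)$, and $\mathcal D(\gamma)$ is finite. Moreover, $D$ is planar if and only if $j(D)=\operatorname{whit}(\gamma)-1$.*

*Proof.* Let $d=d_\infty(D)$. Remove the $d$ disks over a small neighborhood of $\infty$, and apply the Gauss–Bonnet theorem to the pulled-back Euclidean metric. The original boundary turns by $2\pi(\operatorname{whit}(\gamma)-j)$, each new boundary circle turns by $2\pi$, and the Euler characteristic is $1-d$. Hence $\operatorname{whit}(\gamma)=1+j-2d$, which proves the last claim.

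The multiplicity on the right of $p$ is $d+\rho(\gamma)=j+m$. Together with (1), this gives $j+2m=\lambda(\gamma)$. Thus all multiplicities are bounded, and so is the number of triangles. ∎

## 3 Counting Immersed Disks

We first count certain infinite surfaces bounded by an open path (Lemma 4). We then close up the path in two ways and compare the results (Theorem 5).

### 3.1 Paths and Helicoids

A **generic path** is an edge path $\alpha=\alpha[0,L]$ whose repeated nodes are crossings, whose two endpoints are each visited once, and in which no edge joins two crossings. Signs, direct splits, $\mathcal S$, $\lambda$ and $\mu$ are defined as for curves. Put $a=\alpha(0)$.

**Lemma 2 (Multiplicity at the Start).** *If $E\in\mathcal D(\alpha_v)$, then $d_a(E)+m(E)=\mu(v)$. The same holds if $\alpha$ is a curve with basepoint $a$.*

*Proof.* Walk along $\alpha$ from $a$ until just before time $t_v$. We cross $\alpha_v$ at the crossings $u$ with $t_u<t_v<t_u^*<t_v^*$, and each of them changes the multiplicity by $\operatorname{sgn}(u)$. We arrive on the right of $\alpha_v$ if $v$ is positive, and on its left otherwise. So

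$$d_a(E)+\sum_{t_u<t_v<t_u^*<t_v^*}\operatorname{sgn}(u)=j(E)+m(E)+\frac{1-\operatorname{sgn}(v)}2 .$$

Now substitute $j(E)+m(E)=\lambda(\alpha_v)-m(E)$ from Lemma 1. ∎

For $1\le t\le L$, a **helicoid** for $\alpha[0,t]$ is a tiled surface with the following properties.

1. Its free sides form a path lying once over $\alpha[0,t]$, and consecutive free sides meet at boundary vertices of order 0.
2. The two ends of this path have infinite chains. We call them the initial and the final **tip**. All vertices off the path are unbranched interior vertices.
3. Its **interior**, the complement of the closed free sides, is homeomorphic to $\mathbb R^2$.

Let $\mathcal F_t$ be the set of these helicoids. For $X\in\mathcal F_t$, let $m_0(X)$ and $m_1(X)$ be the numbers of interior vertices over $a$ and over $\alpha(t)$, respectively.

The set $\mathcal F_1$ has exactly one element, and it has $m_0=m_1=0$. To see this, unglue all sides over the first edge $e$. Since $S^2\setminus e$ is simply connected, the surface falls into copies of the sphere slit along $e$. Each copy has a left and a right side over $e$, and in the helicoid just one left side is free. By connectedness, the copies are glued in a single one-way infinite sequence. Conversely, this sequence is a helicoid.

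### 3.2 Moving a Tip

Let $t,t'\in\{1,\dots,L\}$ differ by one, and let $e$ be the edge of $\alpha$ between $c=\alpha(t)$ and $c'=\alpha(t')$. Assume that $\alpha[0,\max(t,t')]$ visits $c$ only once. We call the step from $t$ to $t'$ **critical** if $t'=t_v^*$ for a crossing $v$ and $e$ lies on the left of the first strand through $v$.

**Lemma 3 (Moving a Tip).** *If the step is not critical, there is a bijection $\mathcal F_t\to\mathcal F_{t'}$ that preserves $m_0$ and $m_1$. If it is critical, there is a bijection*

$$\mathcal F_t\longrightarrow\mathcal F_{t'}\ \sqcup\ \bigl(\mathcal D(\alpha_v)\times\mathcal F_{t_v}\bigr)$$

*with the following properties.*

* *If $X\mapsto X'$, then $m_0(X)=m_0(X')$ and $m_1(X)=m_1(X')+1$.*
* *If $X\mapsto(E,Y)$, then $m_0(X)=d_a(E)+m_0(Y)$ and $m_1(X)=m(E)+m_1(Y)$.*

*Proof.* Let $X\in\mathcal F_t$. List the sides over $e$ in the chain of the final tip, in clockwise order, as $s_1,s_2,\dots$ They are glued in the pattern

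$$(s_1s_2)(s_3s_4)\cdots\quad\text{if }t'=t+1,\qquad\qquad s_1\,(s_2s_3)(s_4s_5)\cdots\quad\text{if }t'=t-1,$$

where $s_1$ is free in the second pattern. The **switch** replaces the present pattern by the other one and keeps all remaining gluings. We show that it is the required bijection.

*Vertices over $c$.* Two consecutive listed sides that are not glued to each other are joined by one full turn about $c$. The switch closes each such turn into an unbranched interior vertex. If $t'=t+1$, the part of the chain before $s_1$ becomes a boundary vertex of order 0.

*Vertices over $c'$.* Consider the end over $c'$ of a listed glued pair. It is not a tip. If $t'=t-1$, it is not the boundary vertex at time $t'$, since that vertex has order 0 and its only side over $e$ is $s_1$. So it is an unbranched interior vertex, or else $t'=t_v^*$ and it is the boundary vertex $y$ at time $t_v$. The vertex $y$ has one glued pair over $e$ if the step is critical, and none otherwise.

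Clockwise rotations about the two ends of an edge cross it in opposite directions. Hence, if $(s_is_{i+1})$ ends at an interior vertex, one full clockwise turn about $c'$ leads from $s_i$ to $s_{i+1}$. The switch strings these turns together. If $t'=t-1$, it appends them to the chain at time $t'$. There are two cases.

**Case 1:** No listed pair ends at $y$. We obtain one infinite chain, whose list is again $s_1,s_2,\dots$ The new surface satisfies properties 1 and 2 for $\alpha[0,t']$.

**Case 2:** The pair $(s_ks_{k+1})$ ends at $y$. The chain of $y$ runs from its incoming free side to $s_{k+1}$, and then from $s_k$ to its outgoing free side. The switch therefore creates two chains. One is finite, has list $s_1,\dots,s_k$, and closes the free sides over $\alpha_v$ into a cycle. The other is infinite, has list $s_{k+1},s_{k+2},\dots$, and is a final tip for $\alpha[0,t_v]$.

*The inverse.* Given $X'\in\mathcal F_{t'}$, list the sides over $e$ at its final tip. Given $(E,Y)$ in a critical step, list those at the basepoint of $E$, say $s_1,\dots,s_k$, followed by those at the final tip of $Y$. Here $k\ge1$: either $e$ is the last edge of $\alpha_v$, or $v$ is negative and $e$ lies in the sector on the left of $\alpha_v$ at $v$.

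Now switch. Since $c$ is visited only once, every listed glued pair ends over $c$ at an unbranched interior vertex, and these vertices merge into a tip as above. Over $c'$, the full turns close up. For $(E,Y)$, gluing $s_k$ to $s_{k+1}$ also creates a boundary vertex at time $t_v$. Its chain passes over $e$ exactly once, and $e$ lies on the left of the first strand, so its order is 0. Thus properties 1 and 2 hold. Both operations preserve the list, so they are mutually inverse.

*Topology.* Let $Z$ be the interior with all listed closed edges removed. It is the same surface before and after the switch. The listed glued pairs meet the interior in a locally finite family of disjoint, properly embedded rays. The only exception is the pair $(s_ks_{k+1})$ of $X$ in Case 2, which is a properly embedded line. Removing such rays does not change the homeomorphism type of a surface. So in Case 1, property 3 is preserved in both directions.

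In Case 2, the line cuts the interior of $X$ into two planes. Hence the new surface has two components, each with interior $\mathbb R^2$. The component containing the closed boundary cycle is a closed disk, by the Schoenflies theorem applied to a collar of that cycle. It is therefore a teardrop $E$, and the other component is a helicoid $Y$. Conversely, starting from $(E,Y)$ we join two planes along a line, because $s_k$ belongs to $E$ and $s_{k+1}$ belongs to $Y$. The result is a plane.

*The numbers $m_0$ and $m_1$.* The switch changes no vertex over $a$, which gives the claims about $m_0$. For $m_1$, count the glued pairs over $e$ that are not listed. Before the switch, they correspond bijectively to the interior vertices over $c$. After the switch, they correspond to the interior vertices over $c'$, together with $y$ if the step is critical and Case 1 occurs. ∎

For a curve $\gamma$ and a generic path $\alpha$, put

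$$G_\gamma(q)=\sum_{D\in\mathcal D(\gamma)}q^{m(D)},\qquad H_\alpha(q)=\sum_{X\in\mathcal F_L}q^{m_0(X)}.$$

**Lemma 4 (Counting Helicoids).** *A generic path $\alpha$ has finitely many helicoids. Each satisfies $m_0+m_1=\lambda(\alpha)$, and*

$$H_\alpha(q)=\sum_{A\in\mathcal S(\alpha)}\ \prod_{v\in A}\Bigl(-\operatorname{sgn}(v)\,q^{\mu(v)}\,G_{\alpha_v}(1/q)\Bigr).\tag{2}$$

*Proof.* We prove the claims for $\alpha[0,t]$ by induction over the times $t$ that are not second visits. Write $H_t$ and $\lambda_t$ for the corresponding quantities. The claims hold for $t=1$, and by Lemma 3 nothing changes between two such times that differ by one.

It remains to pass from $t^-=t_v^*-1$ to $t^+=t_v^*+1$. Apply Lemma 3 to the steps from $t^-$ and from $t^+$ to $t_v^*$. Exactly one of them is critical, namely the first if $v$ is positive and the second if $v$ is negative. Therefore

$$\mathcal F_{t^-}\cong\mathcal F_{t^+}\sqcup\bigl(\mathcal D(\alpha_v)\times\mathcal F_{t_v}\bigr)\quad\text{or}\quad \mathcal F_{t^+}\cong\mathcal F_{t^-}\sqcup\bigl(\mathcal D(\alpha_v)\times\mathcal F_{t_v}\bigr),$$

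respectively. In particular, $\mathcal F_{t^+}$ is finite.

For a helicoid that persists from $t^-$ to $t^+$, the sum $m_0+m_1$ changes by $-\operatorname{sgn}(v)$, as does $\lambda_t$. If $v$ is negative, a helicoid arising from a pair $(E,Y)$ has $m_0+m_1=\mu(v)+\lambda_{t_v}=\lambda_{t^+}$ by Lemma 2. The same lemma gives

$$H_{t^+}=H_{t^-}-\operatorname{sgn}(v)\,q^{\mu(v)}\,G_{\alpha_v}(1/q)\,H_{t_v}.\tag{3}$$

The right side of (2) satisfies the same recurrence, as one sees by distinguishing whether $v\in A$. ∎

### 3.3 The Counting Formula

We define two Laurent polynomials by induction on the number of crossings:

$$h_\gamma(q)=\sum_{A\in\mathcal S(\gamma)}\ \prod_{v\in A}\Bigl(-\operatorname{sgn}(v)\,q^{\mu(v)}\,g_{\gamma_v}(1/q)\Bigr),\qquad g_\gamma(q)=\bigl[(1-q)\,h_\gamma(q)\bigr]_{\le\lambda(\gamma)/2}.$$

The bracket keeps the terms of degree at most $\lambda(\gamma)/2$. A simple curve has $h_\gamma=g_\gamma=1$.

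**Theorem 5 (Counting Teardrops).** *For every curve $\gamma$ with any basepoint,*

$$g_\gamma(q)=\sum_{D\in\mathcal D(\gamma)}q^{m(D)},\qquad h_\gamma(q)=\sum_{D\in\mathcal D(\gamma)}q^{m(D)}\bigl(1+q+\dots+q^{j(D)}\bigr).$$

*Proof.* Write $\lambda=\lambda(\gamma)$. By induction, $g_{\gamma_v}=G_{\gamma_v}$ for every crossing $v$.

Extend $\gamma$ to a generic path $\alpha$ by adding a short initial edge and a short final edge in the face on the right of $p$. Arrange them so that $p$ becomes a positive crossing. Then $\alpha_p=\gamma$, $\mu(p)=\lambda$ and $\lambda(\alpha)=\lambda-1$.

Let $\beta$ be $\alpha$ without its last two edges, and let $\beta'$ be $\alpha$ without its first two edges. Both paths have the same crossings as $\gamma$, in the same order and with the same signs. So $H_\beta=H_{\beta'}=h_\gamma$ by Lemma 4. Recurrence (3) at the crossing $p$ now gives

$$H_\alpha(q)=h_\gamma(q)-q^\lambda G_\gamma(1/q).\tag{4}$$

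Next, reverse $\alpha$ and reflect the sphere. This preserves left and right, all signs, and the teardrops with their values of $m$. It takes helicoids to helicoids and exchanges $m_0$ with $m_1$. Apply (3) at $p$ to the mirrored path. Since $m_0+m_1$ equals $\lambda-1$ for $\alpha$ and $\lambda$ for $\beta'$, we obtain

$$q^{\lambda-1}H_\alpha(1/q)=q^\lambda H_{\beta'}(1/q)-q^\lambda G_\gamma(1/q).$$

Equivalently, $qH_\alpha(q)=h_\gamma(q)-G_\gamma(q)$. Eliminating $H_\alpha$ by (4) yields

$$(1-q)\,h_\gamma(q)=G_\gamma(q)-q^{\lambda+1}G_\gamma(1/q).$$

By Lemma 1, all terms of $G_\gamma$ have degree at most $\lambda/2$. So all terms of the second summand have degree greater than $\lambda/2$, and $g_\gamma=G_\gamma$. Dividing by $1-q$ and using $\lambda+1-m=m+j+1$ gives the formula for $h_\gamma$. ∎

Teardrops of order 0 are those with $m=\lambda(\gamma)/2$. So Lemma 1 and (1) give the following criterion.

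**Corollary 6 (Characterization of Self-Overlapping Curves).** *Let $\gamma$ be a curve with any basepoint.*

1. *The number of immersed disks in the sphere bounded by $\gamma$ is the coefficient of $q^{\lambda(\gamma)/2}$ in $g_\gamma$. It is zero if $\lambda(\gamma)$ is odd.*
2. *If $\operatorname{whit}(\gamma)=1$, then $N(\gamma)$ is the coefficient of $q^{\rho(\gamma)}$ in $g_\gamma$. Otherwise $N(\gamma)=0$.*

*In particular, $\gamma$ is self-overlapping if and only if $\operatorname{whit}(\gamma)=1$ and $g_\gamma$ is a nonzero polynomial of degree $\rho(\gamma)$.*

For example, let $C_n$ be a counterclockwise circle with $n$ small clockwise loops on its outside, based on the circle. Then $h_{C_n}=(1+q)^n$. So the number of immersed disks in the sphere bounded by $C_{2k}$ is the Catalan number $\binom{2k}{k}-\binom{2k}{k-1}$.

The sums over $\mathcal S(\gamma)$ need not be expanded. For a curve with $n$ crossings, running (3) on the curve and on each direct split computes $g_\gamma$ with $O(n^2)$ polynomial operations.

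## 4 Wraps and Irreducibility

We now specialize the formula to outer basepoints and strengthen both theorems of [4].

### 4.1 Outer Basepoints

Let $\gamma$ have a positive outer basepoint. Extend it to a path as in the proof of Theorem 5, and close this path by an arc that runs once counterclockwise around $\gamma$. The result, based on the new arc, is the **wrap** $\operatorname{Wr}(\gamma)$ of [4]. It has one new crossing, whose direct split is $\gamma$, and its Whitney index is $\operatorname{whit}(\gamma)+1$.

For any curve $\beta$, let $\tau(\beta)$ be the number of its planar teardrops. By Lemma 1, (1) and Theorem 5, this is the coefficient of $q^{\lambda(\beta)-\rho(\beta)}$ in $g_\beta$. It is zero if $\operatorname{whit}(\beta)\le0$, and it equals $N(\beta)$ if $\operatorname{whit}(\beta)=1$.

**Theorem 7 (Outer Basepoint Formula).** *Let $\gamma$ have a positive outer basepoint, so that $\lambda=\lambda(\gamma)=1-\operatorname{whit}(\gamma)$. Then*

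$$h_\gamma(0)=\sum_{A\in\mathcal S(\gamma)}\ \prod_{v\in A}\bigl(-\operatorname{sgn}(v)\,\tau(\gamma_v)\bigr)=\begin{cases}N(\operatorname{Wr}^\lambda(\gamma))&\text{if }\lambda\ge0,\\ 0&\text{if }\lambda<0.\end{cases}$$

*Proof.* By Theorem 5 and Lemma 2,
$$q^{\mu(v)}g_{\gamma_v}(1/q)=\sum_{E\in\mathcal D(\gamma_v)}q^{d_p(E)}.$$
Since $p$ lies in the exterior face of $\gamma_v$, the constant term is $\tau(\gamma_v)$. This proves the first equality.

If $\lambda<0$, there are no teardrops and $h_\gamma=0$. If $\lambda=0$, every teardrop has $j=m=0$ and is planar, so $h_\gamma=N(\gamma)$.

If $\lambda>0$, apply the previous case to $\operatorname{Wr}^\lambda(\gamma)$. Its new crossings have the direct splits $\operatorname{Wr}^i(\gamma)$ with $0\le i<\lambda$. These have non-positive Whitney index, so they contribute nothing to the sum. ∎

### 4.2 Splitting and Joining Polygons

We need two finite surgeries. Neither changes the collection of triangles, so both preserve planarity. The second is a version of Titus's gluing along an interior arc [13].

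**Lemma 8 (Advancing a Branch Point).** *Suppose a polygon for $\gamma$ is branched at time $t$ but not at time $t+1$. Then one of the following holds.*

1. *It can be reglued into a polygon for $\gamma$ that is branched at time $t+1$.*
2. *The node $\gamma(t+1)$ is a crossing $v$, and the polygon can be reglued into two polygons, one for $\gamma_v$ and one for $\gamma\setminus\gamma_v$.*

*Proof.* Let $e$ be the edge from $\gamma(t)$ to $\gamma(t+1)$. The chain at time $t$ ends with a glued pair $(ss')$ over $e$, one full turn, and the free side $s''$ over $e$. Unglue $s$ from $s'$. We obtain one disk if the far end of this pair is interior, and two disks otherwise. Now $s'$ and $s''$ are consecutive boundary sides of a disk. Gluing them leaves a disk and creates an unbranched interior vertex.

If the far end was interior, the vertex at time $t+1$ has gained a full turn. Otherwise the far end was a boundary vertex over $\gamma(t+1)$. It differs from the vertex at time $t+1$, whose only side over $e$ was $s''$. So $\gamma(t+1)$ is a crossing, and the two disks are bounded by the two curves into which it splits $\gamma$. ∎

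**Lemma 9 (Joining Polygons).** *Polygons $P$ for $\gamma_v$ and $Q$ for $\gamma\setminus\gamma_v$ can be reglued into a polygon for $\gamma$. If $v$ is negative, or if $P$ is branched at its basepoint, this polygon can be chosen branched at time $t_v^*+1$.*

*Proof.* Let $e$ be the edge from $\gamma(t_v^*)$ to $\gamma(t_v^*+1)$. Under either extra assumption, the chain at the basepoint of $P$ contains a glued pair over $e$. Its far end is interior, because $\gamma_v$ does not visit $\gamma(t_v^*+1)$. Unglue the pair, and glue its right side to the free side of $Q$ over $e$.

We have joined a slit disk to a disk along one side. The result is a disk bounded by $\gamma$, with no new interior vertices. The vertex at time $t_v^*+1$ has gained a full turn.

If $v$ is positive, the chain of $Q$ at $v$ contains a glued pair over the first edge of $\gamma_v$. The same construction with $P$ and $Q$ exchanged then proves the first claim. ∎

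**Corollary 10 (Irreducible Curves Bound a Unique Disk).** *If $\gamma$ is irreducible and has a positive outer basepoint, then $h_\gamma(0)=1$. If also $\operatorname{whit}(\gamma)=1$, then $N(\gamma)=1$.*

*Proof.* We claim that every curve $\beta$ with a branched planar polygon has a self-overlapping direct split. A planar polygon is never branched at a node incident to the exterior face. Start at a branched vertex and move forward cyclically, applying Lemma 8 whenever the next vertex is unbranched. Since we cannot reach the exterior face, the second alternative must occur. So some $\beta_u$ has a planar polygon. If this polygon is unbranched, then $\beta_u$ is self-overlapping. Otherwise the claim follows by induction on the number of crossings.

If $\gamma$ is irreducible, then no $\gamma_v$ has an unbranched planar polygon, and by the claim none has a branched one. So all $\tau(\gamma_v)$ vanish, and Theorem 7 applies. ∎

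### 4.3 The Number of Wraps

A **reduction** of $\gamma$ is a curve obtained by deleting, zero or more times, a self-overlapping direct split of the current curve. A curve with a positive outer basepoint is an **interior boundary** if it has a self-overlapping reduction. By [4], this is equivalent to having positive Whitney index, non-negative winding numbers, and minimum homotopy area equal to winding area.

Smoothing all crossings of $\gamma$ along the orientation produces its **Seifert circles**. Let $s_+$ and $s_-$ count the counterclockwise and the clockwise ones. The Whitney index is additive under smoothing, so $\operatorname{whit}(\gamma)=s_+-s_-$.

**Theorem 11 (Exact Number of Wraps).** *Let $\gamma$ have a positive outer basepoint and $\ell$ negative crossings. Then $\operatorname{Wr}^k(\gamma)$ is an interior boundary if and only if $k\ge w(\gamma)$, where*

$$w(\gamma)=\min\{\lambda(\gamma'):\ \gamma'\text{ is a reduction of }\gamma\text{ and }h_{\gamma'}(0)\ne0\}.$$

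*Moreover, $w(\gamma)\le\min(\ell,s_-)$. For every $n$ there is a curve with $n$ crossings and $w(\gamma)=\ell=s_-=n$.*

*Proof.* Reductions keep the positive outer basepoint. Let $\gamma'$ be a reduction with $h_{\gamma'}(0)\neq0$, and put $i=\lambda(\gamma')$. By Theorem 7, $i\ge0$ and $\operatorname{Wr}^i(\gamma')$ is self-overlapping. For $k\ge i$, reduce $\operatorname{Wr}^k(\gamma)$ to $\operatorname{Wr}^k(\gamma')$. If $k>i$, delete $\operatorname{Wr}^i(\gamma')$, and then delete wraps until one Jordan curve remains. Thus $\operatorname{Wr}^k(\gamma)$ is an interior boundary.

Conversely, follow a sequence of deletions from $\operatorname{Wr}^k(\gamma)$ to a self-overlapping curve. As long as the deletions occur at crossings of $\gamma$, the current curve is $\operatorname{Wr}^k(\gamma')$ for a reduction $\gamma'$. Consider the first split deleted at a wrap crossing, or the final curve if there is none. It is a self-overlapping curve $\operatorname{Wr}^i(\gamma')$ with $i\le k$. Its Whitney index is 1, so $i=\lambda(\gamma')$, and $h_{\gamma'}(0)\ne0$ by Theorem 7.

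For the bounds, delete self-overlapping direct splits until an irreducible curve $\gamma'$ remains, say after $r$ deletions. Corollary 10 gives $w(\gamma)\le\lambda(\gamma')\le\ell$.

Let $s'_\pm$ count the Seifert circles of $\gamma'$. The circle through the basepoint is counterclockwise, so $\lambda(\gamma')=1-s'_++s'_-\le s'_-$. These circles and the $r$ deleted curves arise from $\gamma$ by smoothing some crossings. With any choice of over- and undercrossings, they form a link diagram with the same Seifert circles as $\gamma$. By Yamada's theorem [15], a diagram with $s$ Seifert circles represents the closure of a braid on $s$ strands, so it has at most $s$ components. Together with additivity of the Whitney index, this gives

$$r+s'_++s'_-\le s_++s_-,\qquad r+s'_+-s'_-=s_+-s_-.$$

Subtracting yields $s'_-\le s_-$, and hence $w(\gamma)\le s_-$.

Finally, the curve $C_n$ of Section 3.3 is irreducible and has $\lambda=\ell=s_-=n$. ∎

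The bound $s_-$ can be much smaller than $\ell$. For the closed two-strand braid with $2k+1$ crossings, traversed counterclockwise, we have $\ell=k$ and $s_-=0$.

### 4.4 Weakly Irreducible Curves

We call a curve **weakly irreducible** if no *positive* crossing has a self-overlapping direct split. Direct splits inherit this property.

**Lemma 12 (Branching at the Basepoint).** *If a weakly irreducible curve has a branched planar polygon, then it has a planar polygon that is branched at the basepoint.*

*Proof.* We use induction on the number of crossings. Choose $t\in\{1,\dots,L\}$ maximal such that some planar polygon is branched at time $t$, and suppose that $t<L$. By maximality, Lemma 8 applies and its second alternative holds. So there is a crossing $v$ with $t<t_v^*$ such that both $\gamma_v$ and $\gamma\setminus\gamma_v$ have planar polygons.

If $v$ is positive, the polygon for $\gamma_v$ is branched, since $\gamma_v$ is not self-overlapping. By induction we may replace it by one that is branched at its basepoint. For either sign of $v$, Lemma 9 now gives a planar polygon for $\gamma$ that is branched at time $t_v^*+1>t$. This is a contradiction. ∎

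We combine this lemma with the idea, due to Evans and Wenk, of finding $\gamma$ as a direct split of its wraps.

**Theorem 13 (Weakly Irreducible Curves are Self-Overlapping).** *Let $\gamma$ be weakly irreducible with a positive outer basepoint. Then $\operatorname{whit}(\gamma)\le1$ and $\operatorname{Wr}^{1-\operatorname{whit}(\gamma)}(\gamma)$ is self-overlapping. In particular, $\gamma$ is self-overlapping if $\operatorname{whit}(\gamma)=1$.*

*Proof.* By Theorem 11, we can choose $k$ so that $\beta=\operatorname{Wr}^k(\gamma)$ is an interior boundary of Whitney index at least 2. Repeated use of Lemma 9 gives a planar polygon for $\beta$, and it is branched by Lemma 1. No planar polygon is branched at an outer basepoint. So by Lemma 12, some positive crossing of $\beta$ has a self-overlapping direct split.

This crossing is not a crossing of $\gamma$, so its direct split is $\operatorname{Wr}^i(\gamma)$ for some $i\ge0$. Its Whitney index is 1, which forces $i=1-\operatorname{whit}(\gamma)$. ∎

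**Corollary 14 (Whitney Index Criterion).** *Let $\gamma$ have Whitney index 1 and a positive outer basepoint. If $\operatorname{whit}(\gamma_v)\ne1$ for every positive crossing $v$, then $\gamma$ is self-overlapping.*

These conditions apply to curves that are not irreducible. Start with the counterclockwise trefoil curve with an outer basepoint, whose crossing sequence is $abcabc$. Insert two small clockwise loops $x$ and $y$ and wrap once, to obtain the sequence

$$z\;a\;x\;x\;b\;c\;a\;b\;y\;y\;c\;z .$$

The positive crossings are $z$, $a$ and $c$, and their direct splits have Whitney index 0. So Corollary 14 applies. The curve is not irreducible, because $\gamma_b$ is a counterclockwise Jordan curve. Only $A=\emptyset$ and $A=\{b\}$ contribute in Theorem 7, so the curve bounds exactly two immersed disks.

## 5 Discussion

The teardrops of the direct splits of a curve determine the number of immersed disks it bounds, and irreducibility is the case in which all correction terms vanish. Several questions remain. The coefficients of $g_\gamma$ are non-negative, although the recursion has signs. Is there a recursion over direct splits without cancellation? Theorem 11 expresses $w(\gamma)$ as a minimum over reductions. Can it be read from a single polynomial? Finally, in higher genus the cut in Lemma 3 need not separate the surface. What replaces the formula in that case?

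## References

1. S. J. Blank. *Extending immersions of the circle.* PhD thesis, Brandeis University, 1967.
2. G. Calsamiglia, B. Deroin, S. Francaviglia. Branched projective structures with quasi-Fuchsian holonomy. arXiv:1203.6038.
3. H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman, C. Wenk. From curves to words and back again: geometric computation of minimum-area homotopy. arXiv:2309.02383.
4. P. Evans, C. Wenk. Combinatorial properties of self-overlapping curves and interior boundaries. arXiv:2003.13595. Extended abstract with B. T. Fasy in SoCG 2020.
5. B. T. Fasy, S. Karakoç, C. Wenk. On minimum area homotopies of normal curves in the plane. arXiv:1707.02251.
6. G. K. Francis. Spherical curves that bound immersed discs. *Proc. Amer. Math. Soc.* 41 (1973), 87–93.
7. D. Frisch. Extending immersions into the sphere. arXiv:1012.4923.
8. J. E. Graver, G. T. Cargo. When does a curve bound a distorted disk? *SIAM J. Discrete Math.* 25 (2011), 280–305.
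9. M. L. Marx. Extensions of normal immersions of $S^1$ into $R^2$. *Trans. Amer. Math. Soc.* 187 (1974), 309–326.
10. T. Nagase, M. Tsukui. On properly nested normal immersions of the circle into the plane with Titus condition. *Yokohama Math. J.* 49 (2002), 115–130.
11. P. W. Shor, C. J. Van Wyk. Detecting and decomposing self-overlapping curves. *Comput. Geom.* 2 (1992), 31–50.
12. R. P. Stanley. Subdivisions and local $h$-vectors. *J. Amer. Math. Soc.* 5 (1992), 805–851.
13. C. J. Titus. The combinatorial topology of analytic functions on the boundary of a disk. *Acta Math.* 106 (1961), 45–64.
14. H. Whitney. On regular closed curves in the plane. *Compositio Math.* 4 (1937), 276–284.
15. S. Yamada. The minimal number of Seifert circles equals the braid index of a link. *Invent. Math.* 89 (1987), 347–356.
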